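\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{GLOBAL ANOMALIES AND CHARGE CONJUGATION IN ANY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when gauge invariance and charge conjugation can both be kept in
the quantum theory of a Dirac field. The spacetime dimension $d$ and the
representation are arbitrary, and the gauge group is any product of $U(N)$,
$SU(N)$ and $Sp(N)$ factors. A conflict can arise only for $d=4k$ or $4k+1$. It
is shown that it arises precisely when some ordinary gauge field has an odd
Dirac index, in dimension $4k$ or, for odd $d$, in dimension $4k+2$. This is
decided by two congruences for the character of the representation. As a
consequence, the old and the new $SU(2)$ anomalies are the first two members of
a family that has exactly $k+1$ independent members for each odd $k$.
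\end{abstract}
\maketitle

The fate of a classical symmetry in the quantum theory often depends on whether
an integer is even or odd. The $SU(2)$ anomaly in four dimensions \cite{witten}
and the parity anomaly in three \cite{redlich} are the best known instances. In
both, one gauge field with an odd number of fermionic zero modes shows that
something must be given up. The opposite conclusion is harder to reach, because
a theory is free of anomalies only if nothing goes wrong for any gauge field on
any manifold.

The simplest system in which the question arises is a fermionic oscillator
coupled to a $U(1)$ field, where gauge invariance conflicts with charge
conjugation \cite{efrs}. Gamboa, Rivelles and Zanelli \cite{grz} studied it with
the twisted boundary condition $\psi(t_2)=e^{2\pi i\alpha}\psi(t_1)$. From the
determinant
\begin{equation}
\Gamma_\alpha\propto\sin(\Phi/2+\pi\alpha),\qquad \Phi=\int dt\,A,
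\label{grzdet}
\end{equation}
they argued that the two symmetries coexist only for quantized flux and
half-integer $\alpha$, which excludes anyons. They left open the extension to
higher dimensions and the relation to non-abelian anomalies.

The one-dimensional problem is now well understood \cite{oned}. In any dimension
there is a formula for the anomaly as a spectral invariant in one dimension more
\cite{daifreed}, but it remains to be evaluated on all backgrounds. This has
mostly been done by computing bordism groups, one group and one dimension at a
time \cite{bordism}. Charge conjugation anomalies in four dimensions have been
found by counting instanton zero modes \cite{hlmm}, and Wang, Wen and Witten
\cite{www} found a second $SU(2)$ anomaly on manifolds without spin structure,
in four and five dimensions. Results valid in all dimensions exist for gauge
transformations on spheres \cite{okubo} and for discrete symmetries related to
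the tenfold way \cite{dks}.

In this letter we solve the problem for Dirac fields in every dimension and in
every representation of the unitary and symplectic groups. That an odd index
signals an anomaly is an old idea. What is new, to our knowledge, is that there
is no other obstruction, even when charge conjugation is itself gauged, together
with an explicit criterion that can be read off from the character. The
connection with non-abelian anomalies will follow from it.

We start from the action in $d$ spacetime dimensions,
\begin{equation}
S=\int d^dx\,\sqrt{g}\;\bar\psi\, i\gamma^\mu(\nabla_\mu+A_\mu)\psi ,
\label{action}
\end{equation}
where $\psi$ belongs to a representation $R$, possibly reducible, of a product
$K$ of groups $U(N)$, $SU(N)$ and $Sp(N)$. We take $Sp(N)\subset SU(2N)$, with a
real block-diagonal symplectic form, and write $k=[d/4]$. There are two
classical symmetries.

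i) Gauge invariance,
\begin{equation}
\psi\to w\,R(g)\,\psi,\qquad g\in K,\qquad w^2=\delta(g).
\end{equation}
Here $\delta$ is the product of the determinants of some of the $U(N)$ factors,
and $(g,w)=(1,-1)$ is $(-1)^F$. For $\delta=1$ this is the usual theory on spin
manifolds. Otherwise the manifold needs only a spin$^c$ structure with
determinant $\delta$. The field $\psi^\dagger$ belongs to
$R^*=\delta^{-1}\bar R$.

ii) Charge conjugation $C$, which exchanges $\psi$ and $\psi^\dagger$, up to a
matrix acting on spinor indices, and obeys
\begin{equation}
C\,(g,w)\,C^{-1}=(\bar g,\bar w),\qquad C^2=(-1)^{kF}.
\label{C}
\end{equation}
We use bases in which $R(\bar g)=\overline{R(g)}$. They exist because the
algebraic representations of $GL(N,\mathbb R)$, $SL(N,\mathbb R)$ and
$Sp(2N,\mathbb R)$ are all real, and they are unique up to equivalence by Schur's
lemma.

For $d=4k+2$ and $4k+3$ there is a mass term invariant under i) and ii), so a
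Pauli--Villars regulator preserves both. The same holds for the second
conjugation that exists in $d=4k$, with the opposite square, which is the
textbook one in $d=4$. The cases to be studied are therefore (\ref{C}) with
$d=4k$ or $4k+1$. We set
\begin{equation}
n=d+1,\qquad p=[n/2].
\end{equation}
The model of \cite{grz} has $d=1$, $K=U(1)$, $\delta=1$ and unit charge.

By a background we mean a closed Riemannian manifold $X$ with a connection for
the group generated by the spin group, i) and ii), where $(-1)^F$ is identified
with a rotation by $2\pi$. We call it ordinary if its transition functions do
not involve $C$. The double cover $\tilde X$ defined by $C$ always carries an
ordinary background. On an ordinary background $M$ of even dimension, $I_M(R)$
denotes the Dirac index.

In dimensions $4k$, $4k+1$ and $4k+2$ the spinors admit an antiunitary map $J$
that commutes with the Hermitian matrices $\gamma^\mu$, with $J^2=(-1)^k$. It
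preserves chirality in dimension $4k$ and reverses it in dimension $4k+2$. Let
$\dim X=n$, and let ${\cal D}$ be the self-adjoint Dirac operator on $\tilde X$
in the representation $R$. Combining $J$, complex conjugation on $R$ and the
exchange of sheets by $C$, one obtains an antiunitary operator ${\cal C}$ with
\begin{equation}
{\cal C}^2=1,\qquad {\cal C}{\cal D}=-{\cal D}{\cal C}.
\end{equation}
The bilinear form $\langle{\cal C}\phi,{\cal D}\phi'\rangle$ is then
antisymmetric. Hence
\begin{equation}
\nu_X(R)=\dim\ker{\cal D}\pmod 2 ,
\label{nu}
\end{equation}
where only positive chirality is counted if $n$ is even, is a deformation
invariant, the mod 2 index \cite{as}.

The physical input we take from \cite{daifreed} is that the symmetries are free
of anomalies if and only if the phase associated with every $n$-dimensional
background is trivial, and that this phase is $(-1)^{\nu_X(R)}$. Indeed,
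(\ref{action}) describes a Weyl field (even $d$) or a Majorana-type field (odd
$d$) in the representation $R\oplus R^*$ of the full group, which is real for
even $k$ and pseudoreal for odd $k$. No Chern--Simons counterterm can change the
phase: $C$ acts as $-1$ on the Cartan subalgebra, so invariant characteristic
forms exist only in degrees divisible by four.

We first relate $\nu$ to ordinary indices. If $n=4k+2$ and $X$ is ordinary, then
$\tilde X$ consists of two copies of $X$. Since ${\cal C}$ exchanges both the
copies and the chiralities, $\nu_X(R)\equiv I_X(R)$ modulo 2.

Now let $M$ be an ordinary background of dimension $4k$ that is taken to its
conjugate by an orientation-preserving isometry, lifted to the bundles. Together
with $C$, this acts on the zero modes on $M$ by an antiunitary operator
$\Theta$. As in \cite{www}, we use the symmetry to glue the ends of
$M\times[0,1]$ into a background $X_0$. The zero modes on $\tilde X_0$ are those
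on $M$ with $\Theta^2=1$. The non-real eigenvalues of $\Theta^2$ come in
conjugate pairs, and the eigenvalue $-1$ has even multiplicity by Kramers'
theorem. Therefore
\begin{equation}
\nu_{X_0}(R)\equiv I_M(R)\pmod 2 .
\label{torus}
\end{equation}
For $n=4k+2$ the same value is obtained on $X_0\times S^1$, with periodic
fermions on the circle.

To see which representations pass these tests, we identify a virtual
representation with its character. This is a Laurent polynomial in the
independent eigenvalues $z_a$ of a diagonal element of $K$, which we expand in
$t_a=z_a-1$. Its {\it order} is the lowest degree that occurs, and its {\it order
mod 2} is the lowest degree that occurs with an odd coefficient. We also need the
block-diagonal subgroup $K_0=SU(2)^s$, with $[N/2]$ blocks in each $U(N)$ or
$SU(N)$ and $N$ blocks in each $Sp(N)$. The restriction $R|_0$ to $K_0$ is a
polynomial in the traces $x_1,\dots,x_s$ of the blocks, and is the constant
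$\dim R$ if $s=0$. We claim that absence of anomalies requires
\begin{equation}
a)\qquad R+R^*\ \mbox{ has order greater than $p+1$ mod 2,}
\end{equation}
and
\begin{equation}
b)\qquad \mbox{all monomials of degree $k,\,k-2,\,k-4,\dots$ in $R|_0$ have even
coefficients.}
\end{equation}

Suppose that $a)$ fails. Let $t^m=\prod t_a^{m_a}$ be a monomial of lowest
degree with an odd coefficient in $R+R^*$, so that $|m|=\sum m_a\le p+1$. Take
\begin{equation}
W=\prod_a\mathbb{CP}^{m_a}\times\mathbb{CP}^{\,p+1-|m|},
\end{equation}
with $z_a$ represented by the hyperplane bundle of the $a$-th factor. The
holomorphic Euler characteristic is $\chi(W,t^\mu)=\prod_a\binom{m_a}{\mu_a}$.
It equals one for $\mu=m$ and vanishes unless $t^\mu$ divides $t^m$, so
$\chi(W,R+R^*)$ is odd.

Let $\omega_W$ be the canonical bundle. The bundle $\omega_W^{-1}\delta^{-1}$ is
very ample, so by Bertini's theorem it has a section with real coefficients whose
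zero set $Y$ is smooth. This device is adapted from \cite{cf}. By adjunction
$\omega_Y=\delta^{-1}$, so $Y$ is an ordinary background of real dimension $2p$.
The restriction sequence and Serre duality give
\begin{equation}
I_Y(R)=\chi(W,R)-\chi(W,R\,\delta\,\omega_W)=\chi(W,R)+(-1)^p\chi(W,R^*),
\end{equation}
which is odd. For $d=4k+1$ we have $2p=n$, and $\nu_Y(R)=1$. For $d=4k$, complex
conjugation preserves the orientation of $Y$ and conjugates the background, so
(\ref{torus}) gives an anomaly.

Suppose next that $b)$ fails, and let $x^m$ be an offending monomial of lowest
degree. Take the $4k$-dimensional spin manifold
\begin{equation}
M=\prod_b\mathbb{HP}^{m_b}\times (M_8)^{(k-|m|)/2},
\end{equation}
with the tautological $SU(2)$ bundle on each quaternionic projective space, and
with $M_8$ a spin 8-manifold with $\hat A=1$ \cite{joyce}. Expand $R|_0$ in
$y_b=x_b-2$, which does not change its coefficients mod 2. The Chern character
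of $y_b$ begins with a generator of $H^4$. Hence $I_M(y^m)=\pm1$, and
$I_M(y^\mu)=0$ unless $y^\mu$ divides $y^m$. If $|\mu|-k$ is odd, the reality
structure of the representation $x^\mu$ combines with $J$ into an operator of
square $-1$, and $I_M(y^\mu)\equiv I_M(x^\mu)$ is even. The other proper divisors
of $y^m$ have even coefficients. Thus $I_M(R)$ is odd. Since conjugation in
$SU(2)$ is an inner automorphism, the background is gauge equivalent to its
conjugate, and (\ref{torus}) again gives an anomaly.

We now turn to the converse, for which $X$ is arbitrary. The definition
(\ref{nu}) applies to any complex bundle on $\tilde X$ with an antilinear
involution covering the exchange of sheets, that is, to any Real bundle
\cite{kr}. It gives a homomorphism $KR(\tilde X)\to\mathbb Z_2$, while our choice
of bases gives a ring homomorphism from the characters to $KR(\tilde X)$. Clearly
$\nu_X(2P)=0$ for any character $P$. There are three further ways in which
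$\nu_X$ can be seen to vanish.

First, $\nu_X(Q+Q^*)=0$. Indeed, $J$ and complex conjugation map the zero modes
for $Q$ to those for $Q^*$. If $n$ is even they reverse chirality, and ${\cal C}$
restores it.

Second, let $R=R^*$ be irreducible, so that $wR$ commutes with an antiunitary map
$j$ with $j^2=\pm1$. We call $R$ {\it inert} if $j^2=-(-1)^k$, and we claim that
then $\nu_X(R)=0$. By Schur's lemma the matrix of $j$ is proportional to its
conjugate, and can be taken real. Thus ${\cal J}=J\otimes j$ commutes with
${\cal C}$, anticommutes with ${\cal D}$, and has square $-1$. For odd $n$ the
claim follows from Kramers' theorem. For even $n$, the linear operator
$U={\cal CJ}$ commutes with ${\cal D}$ and with chirality, and $U^2=-1$. Let
$h^\pm_\lambda$ count the zero modes of chirality $\pm$ with $U=\lambda$. The
action of ${\cal C}$ gives $h^+_{-i}=h^-_i$, so that
\begin{equation}
\nu_X(R)\equiv h^+_i+h^+_{-i}\equiv h^+_i-h^-_i \pmod 2.
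\end{equation}
Because $U$ covers a free involution, the last expression is the index of a Dirac
operator on $X$ with the same index density as ${\cal D}$. It is therefore half
the index of ${\cal D}$, which is zero because ${\cal C}$ reverses chirality.

Third, $\nu_X(P')=0$ if $P'$ has order greater than $p$. For a factor of $K$ with
defining representation $E$, let $e_i$ be the $i$-th elementary symmetric
function of the eigenvalues of $E-1$. The characters of the factor are
polynomials in $(\det E)^{-1}$ and the $e_i$, with
\begin{equation}
i=1,\dots,N\ \mbox{ for }U(N),\quad i=2,\dots,N\ \mbox{ for }SU(N),\quad
i=2,4,\dots,2N\ \mbox{ for }Sp(N).
\end{equation}
For $SU(N)$ this uses $\sum_{i\ge1}e_i=\det E-1=0$. For $Sp(N)$ it follows from
$\sum e_iu^i=\prod_a[1+(u-u^2)(z_a-2+z_a^{-1})]$, which relates the $e_{2i}$
triangularly to the symmetric functions of $z_a-2+z_a^{-1}$.

The leading term of $e_i$ is the Chern class $c_i$, of degree $i$, and the $c_i$
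are algebraically independent, also mod 2. Give $e_i$ weight $i$. After
multiplication by a product of determinants, a character is a polynomial in the
$e_i$, and its order is the least weight of its monomials. The same holds mod 2.
In particular, a character of order greater than $p$ mod 2 is congruent to one of
order greater than $p$.

Now triangulate $X$. A Real bundle of rank $r$ on $\tilde X$ descends to a real
bundle of rank $2r$ on $X$. If $r\ge i$, it has a nowhere vanishing section over
the $(2i-1)$-skeleton, which spans a trivial Real line. Over that skeleton $E$ is
thus the sum of a trivial bundle and one of rank $i-1$, and so $e_i=0$ there. The
filtration by skeleta is multiplicative \cite{ah}, by cellular approximation of
the diagonal of $X$, which lifts to $\tilde X$. It follows that, over any finite
complex $X$,
\begin{equation}
P'=0\ \mbox{ in }KR(\tilde X)\quad\mbox{if}\quad\dim X<2\,{\rm order}(P').
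\label{skeleton}
\end{equation}
Since $n<2(p+1)$, this proves the third statement.

It remains to show that $a)$ and $b)$ allow $R$ to be built from these pieces. We
use the relation between conjugation and the Steenrod square $Sq^2$ that is
familiar from the $KO$-theory of Grassmannians \cite{sq}. In this part of the
argument all coefficients are taken mod 2.

Conjugation sends $t_a$ to $t_a+t_a^2+\cdots$. Hence, if $P$ has order $l$ and
leading term $u$, then $P+P^*$ has order at least $l+1$, and its term of degree
$l+1$ is
\begin{equation}
Du=\partial u+c_1(\delta)\,u,\qquad
\partial=\sum_a t_a^2\frac{\partial}{\partial t_a},\qquad
\partial c_i=c_1c_i+(i+1)\,c_{i+1}.
\end{equation}
One has $D^2=0$. The homology of $D$ on the polynomials in the $c_i$ is the tensor
product of the homologies for the factors of $K$.

For $U(N)$, let $\epsilon=1$ if $\det E$ occurs in $\delta$, and $\epsilon=0$
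otherwise. Replace each generator $c_{2i+1}$, $i\ge1$, by $\partial c_{2i}$. The
complex becomes a tensor product. Each pair $(c_{2i},\partial c_{2i})$ with
$2i<N$ contributes the powers of $c_{2i}^2$ to the homology. The remaining
generators are $c_1$ and, for even $N$, $c_N$, with
\begin{equation}
D(c_1^ac_N^b)=(a+b+\epsilon)\,c_1^{a+1}c_N^b ,
\end{equation}
where $b=0$ for odd $N$. They contribute the $c_N^b$ with $b\equiv\epsilon$. For
$SU(N)$ one sets $c_1=0$, and for even $N$ all powers of $c_N$ survive. For
$Sp(N)$, $D=0$.

This gives a basis of the homology consisting of monomials in the $c_{2i}$, with
two properties. Each is the leading term of a character $\Sigma=\Sigma^*$: one
lifts $c_{2i}^2$ to $e_{2i}\bar e_{2i}$, and $c_N^b$ to
$e_N^b(\det E)^{-(b+\epsilon)/2}$, omitting the determinant for $SU(N)$, while
for $Sp(N)$ every character is self-conjugate. Moreover, the basis remains
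linearly independent on $K_0$, where $c_{2i}$ becomes the $i$-th elementary
symmetric function of the $t_b^2$ for the blocks of that factor. Since every $Dv$
vanishes on $K_0$, a cycle that vanishes on $K_0$ is a boundary.

Two consequences follow, for any value of $p$. In both, $P'$ denotes some
character of order greater than $p$.

(A) If $P+P^*$ has order greater than $p+1$ mod 2, then $P\equiv\Sigma+P'$ with
$\Sigma=\Sigma^*$. Indeed, if $P$ has order $l\le p$, its leading term obeys
$Du=0$, and so $u=Dv+u_0$ with $u_0$ a sum of basis monomials. Lift $v$ to a
character $Q$, and $u_0$ to $\Sigma_0=\Sigma_0^*$. Subtracting $Q+Q^*+\Sigma_0$
raises the order of $P$ and leaves $P+P^*$ unchanged mod 2. One repeats this until
the order exceeds $p$.

(B) If $\Sigma=\Sigma^*$ and $\Sigma|_0$ has order greater than $p$ mod 2, then
$\Sigma\equiv Q+Q^*+P'$. Here a leading term of degree at most $p$ is a cycle that
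vanishes on $K_0$, hence a boundary. It is removed by subtracting some $Q+Q^*$,
which preserves both hypotheses, and one repeats as before.

Assume now $a)$ and $b)$. By (A), $R\equiv\Sigma+P'$. Decomposing $\Sigma$ into
irreducible characters gives
\begin{equation}
R\equiv Q+Q^*+\Sigma_++\Sigma_-+P',
\end{equation}
where $\Sigma_-$ is a combination of inert representations and $\Sigma_+$ of the
other self-conjugate ones. The character of an irreducible representation of
$K_0$ is an even polynomial in the $x_b$ if it is real, and an odd one if it is
pseudoreal. A real representation contains each pseudoreal one an even number of
times, and conversely. Thus, mod 2, the monomials of $\Sigma_+|_0$ have degrees of
the same parity as $k$, and those of $\Sigma_-|_0$ have the opposite parity.

Also $(Q+Q^*)|_0\equiv0$. Since $x_b$ has order two mod 2 and $p\ge2k$, the
monomials of $P'|_0$ have degree greater than $k$. Condition $b)$ therefore says
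that $\Sigma_+|_0$ has no monomial of degree at most $k$. Its order is then at
least $2k+2>p$, and (B) applies to $\Sigma_+$. Returning to integer coefficients,
and redefining $Q$ and $P'$, we obtain
\begin{equation}
R=2P_1+(Q+Q^*)+\Sigma_-+P' .
\label{decomp}
\end{equation}

We have seen that $\nu_X$ vanishes on each of the four terms. Each also has an
even index on every ordinary background of dimension $4k$ and, if $d$ is odd,
$4k+2$. In fact $I_M(Q^*)=\pm I_M(Q)$, and $I_M(P')=0$ because $\dim M\le2p$. The
index of $\Sigma_-$ is even by Kramers' theorem in dimension $4k$, and zero in
dimension $4k+2$.

In conclusion, {\it for $d=4k$ or $4k+1$ the following are equivalent:}

{\it 1) gauge invariance and charge conjugation are together free of anomalies;}

{\it 2) $I_M(R)$ is even for every ordinary background of dimension $4k$ and,
when $d=4k+1$, also of dimension $4k+2$;}

{\it 3) the character of $R$ satisfies $a)$ and $b)$.}

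For $K=U(1)$ and $\delta=1$, with $N_f$ fields of charges $q_f$, the conditions
can be made explicit with the Chebyshev identity
\begin{equation}
z^q-z^{-q}=(z-z^{-1})\sum_{i\ge0}\binom{q+i}{2i+1}(z-2+z^{-1})^i .
\label{cheb}
\end{equation}
The factor multiplying the $i$-th binomial coefficient has order $2i+2$ mod 2.
Hence $a)$ says that
\begin{equation}
B_i=\sum_f\binom{q_f+i}{2i+1}
\label{Bi}
\end{equation}
is even whenever $2i+1\le p$, while $b)$ says that $N_f$ is even if $k$ is even.
The quantities that must be even are listed in the following table, whose last
column is derived below.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\ d\ $ & $C^2$ & $U(1)$ with $C$ & $SU(2)$ without spin structure\\ \hline
1  & $1$      & $N_f,\ B_0$             & --\\ \hline
4  & $(-1)^F$ & $B_0$                   & $B_0,\ B_1$\\ \hline
5  & $(-1)^F$ & $B_0,\ B_1$             & $B_0,\ B_1$\\ \hline
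8  & $1$      & $N_f,\ B_0,\ B_1$       & --\\ \hline
9  & $1$      & $N_f,\ B_0,\ B_1,\ B_2$ & --\\ \hline
12 & $(-1)^F$ & $B_0,\ B_1,\ B_2$       & $B_0,\ B_1,\ B_2,\ B_3$\\ \hline
13 & $(-1)^F$ & $B_0,\ B_1,\ B_2,\ B_3$ & $B_0,\ B_1,\ B_2,\ B_3$\\ \hline
\end{tabular}
\end{center}

The first row agrees with \cite{oned} and contains the model of \cite{grz}, which
violates both conditions. For half-integer $\alpha$ the determinant
(\ref{grzdet}) is even in $\Phi$, but it still changes sign under the large gauge
transformation $\Phi\to\Phi+2\pi$. This sign is the failure of $a)$, and no choice
of $\alpha$ removes it. A twist is a flat connection, and is already among our
backgrounds. When $a)$ and $b)$ hold, every twist is admissible, and $C$ relates
$\alpha$ to $-\alpha$.

The last column comes from the observation that, for $K=U(1)$, $\delta=z$ and odd
$k$, the transformations i) and ii) generate the normalizer of the maximal torus
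of $SU(2)$, with $-1=(-1)^F$. Consider $SU(2)$ multiplets of half-integer isospins
$j_f$, Weyl for $d=4k$ and symplectic Majorana for $d=4k+1$, on manifolds with the
spin-$SU(2)$ structure of \cite{www}. Under the normalizer, each becomes a Dirac
field with
\begin{equation}
R=1+z+\dots+z^{q-1},\qquad R+R^*=\frac{z^q-z^{-q}}{z-1},\qquad q=j+\tfrac12 .
\label{isospin}
\end{equation}

No anomaly is lost in this restriction. The map of classifying spaces has fibre
$\mathbb{RP}^2$, of Euler number one. For such a bundle the Becker--Gottlieb
transfer \cite{bg}, applied to the Thom spectra, composes with the projection to
give the identity in homology, hence a stable equivalence. Every spin-$SU(2)$
background is therefore bordant to one for the normalizer, and the mod 2 index is
a bordism invariant.

Condition $b)$ is empty here, and by (\ref{cheb}) the $i$-th term of $R+R^*$ has
order $2i+1$ mod 2. Thus {\it for odd $k$, the $SU(2)$ theory in $4k$ or $4k+1$
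dimensions is free of anomalies if and only if $B_0,\dots,B_k$ are all even,} with
$q_f=j_f+1/2$ in (\ref{Bi}). These $k+1$ conditions are independent, since
$j=i+1/2$ has $B_i=1$ and $B_{i'}=0$ for $i'>i$.

For a single multiplet, $B_0$ is odd when $j\in2\mathbb Z+1/2$ and $B_1$ is odd
when $j\in4\mathbb Z+3/2$. These are the anomalies of \cite{witten} and
\cite{www}. In general (\ref{isospin}) has order $2^v-1$ mod 2, where $2^v$ is the
largest power of two dividing $2j+1$, so the multiplet is consistent exactly when
$2^v>2k+2$. For instance, isospin $7/2$ is consistent in four and five dimensions
but not in twelve or thirteen.

The same algebra settles the case of Weyl fermions in any even dimension. Let $P$
be the left-handed minus the right-handed representation, and assume that the
local gauge and gravitational anomalies cancel. Then {\it for $d=4k+2$ there is no
global anomaly of i) and ii) together, and for $d=4k$ there is no global anomaly of
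i) if and only if $P$ satisfies $b)$.} The first statement includes $1+1$
dimensions. The phase to be examined \cite{daifreed} is $e^{-i\pi\xi}$ on
$\tilde X$ in the first case and $e^{-2\pi i\xi}$ on an ordinary $X$ in the
second, where $\xi=(\eta+\dim\ker{\cal D})/2$. For $d=4k$ it equals
$(-1)^{I_M(P)}$ on $M\times S^1$ with periodic fermions, so $b)$ is necessary.

For sufficiency, put now $p=d/2+1$ and $\sigma=(-1)^p$. The local anomaly is the
$(d+2)$-form in $\hat A\,{\rm ch}(wP)$, and it vanishes exactly when
$P+\sigma P^*$ has order greater than $p+1$. Hence (A) applies. For $d=4k$ we have
$p=2k+1$, and $b)$ leads to (\ref{decomp}) as before. For $d=4k+2$ we have
$2P|_0=(P+P^*)|_0$, so $P|_0$ has order greater than $p$, and (B) gives
(\ref{decomp}) with $\Sigma_-=0$. Redefining $P_1$, we may replace $Q+Q^*$ by
$Q-\sigma Q^*$. Forming $P+\sigma P^*$ then shows that $P_1+\sigma P_1^*$ has order
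greater than $p$. Since $2P_1=(P_1-\sigma P_1^*)+(P_1+\sigma P_1^*)$, the term
$2P_1$ can be absorbed, and
\begin{equation}
P=(Q-\sigma Q^*)+\Sigma_-+P' .
\end{equation}

The first two terms admit invariant Dirac and Majorana masses, and have trivial
phase. The last has no local anomaly, so its phase does not depend on the
connection. We may therefore pull the gauge field back from a compact manifold
${\cal B}$, with boundary, that is homotopy equivalent to the $(d+3)$-skeleton of
the classifying space. By (\ref{skeleton}), the positive and negative parts of $P'$
are stably isomorphic on $\tilde{\cal B}$, and differ only in their connections.
Their Chern--Simons form is closed in degrees up to $d+1$, because ${\rm ch}\,P'$
vanishes in degrees up to $d+2$. It is then exact in those degrees, because $BK$
has no odd real cohomology.

The Atiyah--Patodi--Singer theorem \cite{aps} on the cylinder now equates $\xi$,
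up to sign, with a spectral flow, which is an integer. For $d=4k+2$ this integer is
even: in dimension $4k+3$ the analog of ${\cal C}$ commutes with ${\cal D}$ and has
square $-1$, so all eigenvalues are doubly degenerate. The phase is trivial in both
cases, as claimed.

Our proof uses the fact that the Chern classes of $K$ are free generators mod 2,
and we make no claim for orthogonal or exceptional groups. Nor have we treated
Majorana fields with an intrinsic $C$ parity, or the antisymmetric conjugation of
$SU(2N)$ \cite{hlmm}. Whether an odd index remains the only obstruction for Dirac
fields of the other compact groups is an open question.

\begin{thebibliography}{99}
\bibitem{witten} E. Witten, Phys. Lett. B {\bf 117}, 324 (1982).
\bibitem{redlich} A. N. Redlich, Phys. Rev. D {\bf 29}, 2366 (1984);
L. Alvarez-Gaum\'e, S. Della Pietra and G. Moore, Ann. Phys. {\bf 163}, 288 (1985).
\bibitem{efrs} S. Elitzur, Y. Frishman, E. Rabinovici and A. Schwimmer,
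Nucl. Phys. B {\bf 273}, 93 (1986).
\bibitem{grz} J. Gamboa, V. O. Rivelles and J. Zanelli, {\it Global anomalies and
anyons in 1+1 dimensions}, preprint Usach/96/05, IFUSP/P-1218 (1996).
\bibitem{oned} D. Delmastro, D. Gaiotto and J. Gomis, arXiv:2101.02218;
S. Koizumi, arXiv:2111.15254.
\bibitem{daifreed} X. Dai and D. S. Freed, J. Math. Phys. {\bf 35}, 5155 (1994);
E. Witten, Rev. Mod. Phys. {\bf 88}, 035001 (2016); E. Witten and K. Yonekura,
arXiv:1909.08775; D. S. Freed and M. J. Hopkins, Geom. Topol. {\bf 25}, 1165 (2021).
\bibitem{bordism} I. Garc\'{\i}a-Etxebarria and M. Montero, arXiv:1808.00009;
J. Davighi and N. Lohitsiri, arXiv:2001.07731 and arXiv:2012.11693; Y. Lee and
K. Yonekura, arXiv:2203.12631.
\bibitem{hlmm} B. Henning, X. Lu, T. Melia and H. Murayama, arXiv:2111.04728.
\bibitem{www} J. Wang, X.-G. Wen and E. Witten, J. Math. Phys. {\bf 60}, 052301
(2019), arXiv:1810.00844.
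\bibitem{okubo} S. Okubo, H. Zhang, Y. Tosa and R. E. Marshak, Phys. Rev. D
{\bf 37}, 1655 (1988); S. Okubo and Y. Tosa, Phys. Rev. D {\bf 40}, 1925 (1989).
\bibitem{dks} A. Debray, C. Krulewski and L. Stehouwer, arXiv:2605.00316.
\bibitem{as} M. F. Atiyah and I. M. Singer, Ann. Math. {\bf 93}, 139 (1971).
\bibitem{cf} P. E. Conner and E. E. Floyd, {\it Torsion in SU-bordism},
Mem. Amer. Math. Soc. {\bf 60} (1966).
\bibitem{joyce} Any compact 8-manifold with holonomy $Spin(7)$ will do;
D. D. Joyce, Invent. Math. {\bf 123}, 507 (1996).
\bibitem{kr} M. F. Atiyah, Quart. J. Math. {\bf 17}, 367 (1966).
\bibitem{ah} M. F. Atiyah and F. Hirzebruch, Proc. Symp. Pure Math. {\bf 3}, 7
(1961).
\bibitem{sq} A. Kono and S. Hara, J. Math. Kyoto Univ. {\bf 31}, 827 (1991);
M. Zibrowius, arXiv:1011.3757 and arXiv:1208.1497; M. Wendt, arXiv:1805.06142. The
homology of $D$ is known from this literature, and we recompute it in order to have
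explicit representatives.
\bibitem{bg} J. C. Becker and D. H. Gottlieb, Topology {\bf 14}, 1 (1975).
\bibitem{aps} M. F. Atiyah, V. K. Patodi and I. M. Singer, Math. Proc. Camb. Phil.
Soc. {\bf 77}, 43 (1975); {\bf 79}, 71 (1976).
\end{thebibliography}
\end{document}
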